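\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dbar}{\bar\partial}

\begin{document}

\title[Inscribed Ellipses and Poincar\'e Inequalities]{Inscribed Ellipses and Asymptotically Sharp Higher Order Poincar\'e Inequalities on Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

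\begin{abstract}
We determine the best constant in the Poincar\'e inequality of order $m$, or Bramble--Hilbert lemma, on every bounded convex domain in $\R^n$, up to a power of $m$ depending only on $n$. Equivalently, the first positive Neumann eigenvalue $\mu$ of $(-\Delta)^m$ satisfies $\varrho\,\mu^{1/2m}=2m/e+O(\log m)$, where $\varrho^2$ is the largest sum of the squared semiaxes of a plane ellipse in the closed domain. This is a special case of a two-sided estimate for approximation by polynomials of any degree. As applications, we find the asymptotically sharp higher order Payne--Weinberger inequality, and we show that the Szeg\H{o}--Weinberger inequality fails for large orders in every dimension $n\ge2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

Let $\Omega\subset\R^n$ be bounded, open and convex. The first positive Neumann eigenvalue of the Laplacian is the largest number $\mu$ such that
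\[
 \mu\inf_{c\in\C}\int_\Omega|u-c|^2dx\le\int_\Omega|\nabla u|^2dx,\qquad u\in H^1(\Omega).
\]
Two classical theorems describe its extreme values. By Payne--Weinberger \cite{PW} (see also \cite{Beb}), $\mu\ge\pi^2/(\diam\Omega)^2$, so that the interval is the worst case for a given diameter. By Szeg\H{o} \cite{Sz} and Weinberger \cite{We}, the ball maximizes $\mu$ for a given volume.

For an integer $m\ge1$, put
\[
 |\nabla^mu|^2=\sum_{|\alpha|=m}\frac{m!}{\alpha!}|\partial^\alpha u|^2 .
\]
The form $\int_\Omega|\nabla^mu|^2dx$ on $H^m(\Omega)$ defines the Neumann realization of $(-\Delta)^m$. Its kernel is the space $\mcP_{m-1}$ of polynomials of degree at most $m-1$. We write $\mu^{(m)}_1\le\mu^{(m)}_2\le\cdots$ for its \emph{positive} eigenvalues. Thus $\mu_1^{(m)}$ is the best constant in
\begin{equation}\label{eq:poincare}
 \mu_1^{(m)}(\Omega)\inf_{P\in\mcP_{m-1}}\int_\Omega|u-P|^2dx\le\int_\Omega|\nabla^mu|^2dx .
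\end{equation}
In numerical analysis, \eqref{eq:poincare} and its $L^p$ versions are known as the Bramble--Hilbert lemma \cite{BH}. Constructive proofs and explicit constants were given by Dupont--Scott \cite{DS} and Dur\'an \cite{Du}. On convex domains there is a bound independent of the shape, due to Verf\"urth \cite{Ve} for $p=2$ and to Dekel--Leviatan \cite{DL} in general.

\begin{theoremalph}\label{thm:A}
There is a constant $C(m,n)$ such that, for every bounded convex domain $\Omega\subset\R^n$, every $1\le p\le\infty$ and every $u\in W^{m,p}(\Omega)$,
\[
 \inf_{P\in\mcP_{m-1}}\|u-P\|_{L^p(\Omega)}\le C(m,n)(\diam\Omega)^m\big\||\nabla^mu|\big\|_{L^p(\Omega)} .
\]
\end{theoremalph}

This leaves open how the best constant behaves as the order grows, and which feature of the domain controls it. On an interval the answer is known. There the map $u\mapsto u^{(m)}$ identifies the positive Neumann eigenvalues with the Dirichlet eigenvalues, so a theorem of B\"ottcher--Widom \cite{BW} reads as follows; see also \cite{KA}.

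\begin{theoremalph}\label{thm:B}
As $m\to\infty$,
\[
 \mu_1^{(m)}\big((-1,1)\big)=\sqrt{8\pi m}\,\Big(\frac{2m}{e}\Big)^{2m}(1+o(1)).
\]
\end{theoremalph}

In higher dimensions, Buoso--Freitas \cite{BF} studied the first Dirichlet eigenvalue $\lambda_1^{(m)}$. They proved that
\[
 \big(\lambda_1^{(m)}\big)^{1/2m}=\frac{2m}{e\,r}+O(\log m)
\]
for balls and rectangular boxes of inradius $r$, and conjectured the same formula for all domains of finite measure. For $n\ge2$ the Dirichlet and Neumann spectra are no longer linked, and Neumann eigenvalues are not monotone under inclusion. To our knowledge, the leading term for the Neumann problem has not been identified.

We identify it for all convex domains. Let $K=\overline\Omega$ and let
\[
 \mcE=\big\{(c,a,b)\in(\R^n)^3:\ c+a\cos\theta+b\sin\theta\in K\text{ for all }\theta\in\R\big\}.
\]
This is the set of parametrized ellipses in $K$, segments and points included. Define
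\begin{equation}\label{eq:rho}
 \varrho(\Omega)=\max_{(c,a,b)\in\mcE}\sqrt{|a|^2+|b|^2}.
\end{equation}
The number $|a|^2+|b|^2$ is the sum of the squared semiaxes. Hence $\varrho$ is the largest radius of the director circle of an ellipse in $K$. Our first result says that $\varrho$ governs the Neumann problem.

\begin{theorem}\label{thm:neumann}
There is a constant $C=C(n)$ such that, for every bounded convex domain $\Omega\subset\R^n$, every $m\ge n+2$ and every $j\ge1$,
\[
 m^{-C}\le\frac{\varrho(\Omega)^{2m}}{4^m(m!)^2}\,\mu_j^{(m)}(\Omega)\le m^{Cj}.
\]
In particular,
\begin{equation}\label{eq:asymptotics}
 \varrho(\Omega)\,\mu_j^{(m)}(\Omega)^{1/2m}=\frac{2m}{e}+O(\log m),
\end{equation}
where the implied constant depends only on $n$ and $j$.
\end{theorem}

The second result treats polynomials of any degree, all Lebesgue exponents, and other ways of measuring $\nabla^mu$. Fix a norm $\|\cdot\|$ on the complex vector space $\C^n$ with $\|\bar z\|=\|z\|$, and write $\dist$ for the associated distance. Put
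\[
 \nabla^mu(x)[z]=\Big(\sum_iz_i\partial_i\Big)^mu(x),\qquad
 \|\nabla^mu(x)\|=\max_{\|z\|\le1}\big|\nabla^mu(x)[z]\big| .
\]
For $N\ge m$ and $1\le p,q\le\infty$, the best approximation constant is
\[
 J_{m,N}^{p,q}=\sup_{u\in W^{m,p}(\Omega)\setminus\mcP_{m-1}}
 \frac{\inf_{P\in\mcP_{N-1}}\|u-P\|_{L^q}}{\big\|\,\|\nabla^mu\|\,\big\|_{L^p}},
\]
where the Lebesgue norms refer to the probability measure $dx/|\Omega|$. On the geometric side, we continue the ellipses to imaginary angles and record how far they move from $K$:
\begin{equation}\label{eq:Kt}
 K_t=\{c+a\cosh t+ib\sinh t:(c,a,b)\in\mcE\},\qquad
 d(t)=\max_{z\in K_t}\dist(z,K).
\end{equation}

\begin{theorem}\label{thm:jackson}
Let $\Lambda(m,N)=\sup_{t>0}d(t)^me^{-Nt}$. For all $N\ge m\ge n+2$ and $1\le p,q\le\infty$,
\[
 N^{-C}\,\frac{\Lambda(m,N)}{m!}\le J_{m,N}^{p,q}\le N^{C}\,\frac{\Lambda(m,N)}{m!}.
\]
The constant $C$ depends only on $n$, and not on the convex domain or the norm.
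\end{theorem}

For a general norm we set
\[
 \varrho=\max_{(c,a,b)\in\mcE}\|a+ib\|,\qquad D=\max_{x,y\in K}\|x-y\| .
\]
For the Hermitian norm $|\cdot|$ these are $\varrho(\Omega)$ and $\diam\Omega$. The third result compares $J_{m,N}^{p,q}$ with the ratio of factorials familiar from the one-dimensional $p$-version of the finite element method \cite{Sch}.

\begin{corollary}\label{cor:hp}
In the setting of Theorem \ref{thm:jackson},
\[
 N^{-C}\Big(\frac D2\Big)^m\le\sqrt{\frac{(N+m)!}{(N-m)!}}\;J_{m,N}^{p,q}\le N^C\varrho^m .
\]
If $N=m$, then $D/2$ may be replaced by $\varrho$ on the left.
\end{corollary}

\begin{remark}
Let $\|x+iy\|$ be the sum of the singular values of the $n\times2$ matrix $(x,y)$. On a complexified real plane this norm is $\max|z_1\pm iz_2|$. The maximum principle on the bidisc then shows that $\|\nabla^mu\|$ is the largest modulus of an $m$-th derivative in a real unit direction. For this choice, $\varrho$ is the largest sum of the two semiaxes of an ellipse in $K$.
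\end{remark}

\begin{remark}
By Theorem \ref{thm:B}, the error in \eqref{eq:asymptotics} cannot in general be improved to $o(\log m)$. We do not determine the coefficient of $\log m$, nor the best power of $N$ in Theorem \ref{thm:jackson}. That theorem gives the exact asymptotics of $(J^{p,q}_{m,N})^{1/m}$ when $\log N=o(m)$; it is not sharp for fixed $m$ and $N\to\infty$. Convexity cannot be omitted, as Section \ref{sec:convexity} shows.
\end{remark}

\subsection{Application to Isoperimetric Problems}

In this subsection all lengths are Euclidean. We begin with the value of $\varrho$ for the standard domains.

\begin{proposition}\label{prop:examples}
Let $n\ge2$. Every bounded convex domain satisfies
\[
 \tfrac12\diam\Omega\le\varrho(\Omega)\le\tfrac1{\sqrt2}\diam\Omega .
\]
Equality holds on the left for all rectangular boxes and all simplices, and on the right for balls. An ellipsoid with semiaxes $h_1\ge h_2\ge\dots\ge h_n$ has $\varrho=\sqrt{h_1^2+h_2^2}$.
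\end{proposition}

Since \eqref{eq:asymptotics} is uniform in the domain, it yields the large order form of the Payne--Weinberger inequality.

\begin{theorem}\label{thm:PW}
Let $n\ge2$. With the infimum taken over bounded convex domains in $\R^n$,
\[
 \inf_\Omega\ (\diam\Omega)\,\mu_1^{(m)}(\Omega)^{1/2m}=\frac{2\sqrt2\,m}{e}+O(\log m).
\]
Balls attain the infimum up to $O(\log m)$.
\end{theorem}

The corresponding value for an interval is $4m/e+O(\log m)$, so the extremal case is no longer one-dimensional. The problem with prescribed volume changes as well. Chasman \cite{Ch} extended the Szeg\H{o}--Weinberger theorem to the fourth order problem of a free plate under tension. For the eigenvalues $\mu_1^{(m)}$ of large order, the ball is not a maximizer.

\begin{theorem}\label{thm:SW}
Let $n\ge2$ and let $B\subset\R^n$ be a ball. There are a centrally symmetric convex domain $\Omega$ with $|\Omega|=|B|$ and a number $\vartheta>1$ such that
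\[
 \mu_1^{(m)}(\Omega)\ge\vartheta^m\mu_1^{(m)}(B)\qquad\text{for all large }m.
\]
With the supremum taken over bounded, centrally symmetric convex domains in the plane,
\[
 \sup_\Omega\ |\Omega|^{1/2}\mu_1^{(m)}(\Omega)^{1/2m}=\frac{2\sqrt2\,m}{e}+O(\log m).
\]
Squares attain the supremum up to $O(\log m)$, whereas discs give $\sqrt{2\pi}\,m/e+O(\log m)$.
\end{theorem}

\subsection{Outline of Paper}

Section \ref{sec:prelim} fixes a normalization and lists the standard estimates that we use. Section \ref{sec:ellipses} identifies the sets $K_t$ with the sublevel sets of Siciak's extremal function \cite{Si}. This description by ellipses is due to Lundin \cite{Lu} and Burns--Levenberg--Ma'u \cite{BLM}. In Section \ref{sec:extension} we extend a function from $K$ to $\C^n$ by Taylor polynomials and correct the extension to a polynomial. That scheme goes back to H\"ormander--Wermer \cite{HW}, to Dyn'kin \cite{Dy}, and to Bloom's proof of the Bernstein--Walsh theorem (see \cite{Le}). What we add is a choice of base points for which no factor exponential in $m$ is lost, whatever the shape of $K$, together with matching test functions. Section \ref{sec:proofs} contains the proofs of the results above, and Section \ref{sec:convexity} gives a nonconvex counterexample.

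\section{Preliminaries}\label{sec:prelim}

Functions and polynomials are complex valued; this does not affect the eigenvalues. The letter $C$ denotes positive constants depending only on $n$.

A segment with endpoints $x,y\in K$ corresponds to the triple $(\frac{x+y}2,0,\frac{y-x}2)\in\mcE$. Conversely, if $(c,a,b)\in\mcE$, then $c\pm a$ and $c\pm b$ lie in $K$, so that $\|a\|,\|b\|\le D/2$. Therefore
\begin{equation}\label{eq:rhoD}
 D/2\le\varrho\le D .
\end{equation}

The quantities $J_{m,N}^{p,q}$, $d(t)$, $\varrho$ and $D$ are unchanged by an invertible real affine map, provided that the norm is transported by its linear part. Multiplying the norm by $s$ multiplies both $J_{m,N}^{p,q}$ and $\Lambda(m,N)$ by $s^m$. By John's theorem we may thus assume that
\begin{equation}\label{eq:normal}
 \{x\in\R^n:|x|\le1\}\subset K\subset\{x\in\R^n:|x|\le n\},\qquad\varrho=1 .
\end{equation}
We impose \eqref{eq:normal} in the rest of this section and in Sections \ref{sec:ellipses} and \ref{sec:extension}. If $|a|^2+|b|^2\le1$, then $(0,a,b)\in\mcE$. Together with \eqref{eq:rhoD}, this gives
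\begin{equation}\label{eq:normcomp}
 \|z\|\le|z|\quad(z\in\C^n),\qquad1\le D\le2 .
\end{equation}
We never need a lower bound for $\|z\|$ in terms of $|z|$. This is why the estimates are uniform over thin domains.

Cauchy's estimate for $\zeta\mapsto\nabla^kf[z+\zeta h]$ on the circle $|\zeta|=1/(k\|h\|)$ shows that
\begin{equation}\label{eq:polar}
 \|\nabla^{k-1}\partial_hf\|\le e\,\|h\|\,\|\nabla^kf\|,\qquad h\in\R^n,\ k\ge1 .
\end{equation}
The mean of $|\nabla^mu[z]|^2$ over the sphere $|z|=1$ in $\C^n$ equals $|\nabla^mu|^2/\binom{m+n-1}{n-1}$. With the Cauchy--Schwarz inequality, this yields
\begin{equation}\label{eq:frob}
 \max_{|z|\le1}|\nabla^mu[z]|^2\le|\nabla^mu|^2\le\binom{m+n-1}{n-1}\max_{|z|\le1}|\nabla^mu[z]|^2 .
\end{equation}

We use three known estimates. First, if $g\in W^{n+1,1}(\Omega)$ and $\int_\Omega\partial^\beta g\,dx=0$ for all $|\beta|\le n$, then
\begin{equation}\label{eq:sobolev}
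 \sup_\Omega|g|\le C\sum_{|\beta|=n+1}\int_\Omega|\partial^\beta g|\,dx .
\end{equation}
This combines the $L^1$ Poincar\'e inequality on convex sets with the Sobolev embedding under a cone condition \cite[Chapter 7]{GT}. Both have uniform constants under \eqref{eq:normal}.

Second, let $\varphi$ be plurisubharmonic on $\C^n$, and let $g$ be a $\dbar$-closed $(0,1)$-form with $\int|g|^2e^{-\varphi}<\infty$. By H\"ormander's theorem \cite[Theorem 4.4.2]{Ho}, there is a solution of $\dbar w=g$ with
\begin{equation}\label{eq:hormander}
 \int_{\C^n}|w|^2e^{-\varphi}(1+|z|^2)^{-2}\le\int_{\C^n}|g|^2e^{-\varphi}.
\end{equation}

Third, if $w$ is smooth on a Euclidean ball $B(x,\delta)\subset\C^n$, then by \cite{HW}
\begin{equation}\label{eq:pointwise}
 |w(x)|\le C\Big(\delta^{-n}\|w\|_{L^2(B(x,\delta))}+\delta\sup_{B(x,\delta)}|\dbar w|\Big).
\end{equation}
In \eqref{eq:hormander} and \eqref{eq:pointwise} the measure is Lebesgue measure on $\C^n$.

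\section{Complexified Ellipses}\label{sec:ellipses}

The extremal function of $K$ is
\[
 V(z)=\sup\Big\{\frac1N\log|Q(z)|:\ N\ge1,\ Q\in\mcP_N,\ \max_K|Q|\le1\Big\}.
\]
It is nonnegative, it vanishes on $K$, and by definition
\begin{equation}\label{eq:BW}
 |Q(z)|\le e^{NV(z)}\max_K|Q|,\qquad Q\in\mcP_N .
\end{equation}
To a triple $(c,a,b)$ we associate
\begin{equation}\label{eq:gamma}
 \gamma(\omega)=c+v\omega^{-1}+\bar v\omega,\qquad v=\tfrac12(a+ib).
\end{equation}
Then $\gamma(e^{i\theta})=c+a\cos\theta+b\sin\theta$ and $\gamma(e^{-t})=c+a\cosh t+ib\sinh t$.

The next lemma is a form of the theorem of Lundin and Burns--Levenberg--Ma'u. For completeness we prove it, using the argument of Alexander--Wermer \cite{AW} for polynomial hulls with convex fibers.

\begin{lemma}\label{lem:sublevel}
For every $t>0$ we have $\{V\le t\}=K_t$.
\end{lemma}

\begin{proof}
Put $r=e^{-t}$. If $(c,a,b)\in\mcE$ and $Q\in\mcP_N$, then $\omega^NQ(\gamma(\omega))$ is a polynomial in $\omega$ which is bounded by $\max_K|Q|$ on the unit circle. Evaluating it at $\omega=r$ gives $V(\gamma(r))\le t$.

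Conversely, suppose that $V(z)\le t$. For a polynomial $F$ on $\C\times\C^n$, let
\[
 M(F)=\max\{|F(\omega,\omega x)|:|\omega|=1,\ x\in K\}.
\]
If $F$ is homogeneous, then $|F(r,rz)|\le M(F)$ by \eqref{eq:BW}. In general, each homogeneous part $F_j$ of $F$ has $M(F_j)\le M(F)$, and so $|F(r,rz)|\le(1+\deg F)M(F)$. Applying this to the powers of $F$ removes the factor $1+\deg F$. By the Hahn--Banach theorem there is therefore a probability measure $\sigma$ on $\{|\omega|=1\}\times K$ with
\[
 \int F(\omega,\omega x)\,d\sigma=F(r,rz)\qquad\text{for all }F .
\]
In particular $\int\omega^jd\sigma=r^j$ for $j\ge0$. Thus the first marginal of $\sigma$ is the Poisson measure
\[
 d\pi=\frac{1-r^2}{|\omega-r|^2}\,\frac{d\theta}{2\pi},\qquad\omega=e^{i\theta}.
\]

Let $\gamma(\omega)$ be the conditional expectation of $x$ given $\omega$. By convexity, $\gamma(\omega)\in K$ almost everywhere. Moreover,
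\begin{equation}\label{eq:moments}
 \int\omega^{j+1}\gamma\,d\pi=r^{j+1}z,\qquad j\ge0 .
\end{equation}
It follows that $\int\omega^{j+1}(\omega-r)(1-r\omega)\gamma\,d\pi=0$ for $j\ge0$. On the circle we have $(\omega-r)(1-r\omega)=\omega|\omega-r|^2$, so $\int\omega^{j+2}\gamma\,d\theta=0$ for $j\ge0$. Since $\gamma$ is real, it is a trigonometric polynomial of degree at most one. Hence it has the form \eqref{eq:gamma} with $(c,a,b)\in\mcE$. The case $j=0$ of \eqref{eq:moments} now reads $v+cr+\bar vr^2=rz$, that is, $z=\gamma(r)\in K_t$.
\end{proof}

Next we collect the properties of $V$ that we need. For an integer $N\ge1$, put
\[
 \delta_N=\frac1{5N^3}.
\]

\begin{lemma}\label{lem:V}
The function $V$ is continuous and plurisubharmonic, and the following hold.
\begin{enumerate}
\item[(i)] $e^{V(z)}\le1+2|z|$ for all $z\in\C^n$.
\item[(ii)] $V(x+h)\le1/N$ for $x\in K$ and $h\in\C^n$ with $|h|\le\delta_N$.
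\item[(iii)] $\max_K|Q|\le CN^{3n}\int_\Omega|Q|\,dx$ for all $Q\in\mcP_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(0,a,b)\in\mcE$ whenever $|a|^2+|b|^2\le1$, the set $K_t$ contains the ball $|z|\le\sinh t$. Thus $\sinh V(z)\le|z|$, which gives (i).

The set $K_t$ is convex, being a linear image of the convex set $\mcE$. For $x\in K$ it contains $\cosh^2(t/2)\,x$, which comes from the triple $(x/2,x/2,0)$. Taking convex combinations with the ball above, we see that $K_t$ contains the ball about $x$ of radius $\tanh^2(t/2)\sinh t$. For $t\le1$ this radius is at least $t^3/5$. This proves (ii).

Applying \eqref{eq:BW} to $Q(\cdot+h)$ and using (ii), we get $V(z+h)\le V(z)+1/N$ for all $z$ and all $|h|\le\delta_N$. So $V$ is continuous. As a continuous supremum of plurisubharmonic functions, it is plurisubharmonic.

For (iii), suppose that $\max_K|Q|=|Q(x)|=1$ with $x\in K$. By (ii) and Cauchy's estimate, $Q$ is Lipschitz on $K$ with constant $e/\delta_N$. Let $\varepsilon=\delta_N/(2e(n+1))$. The real ball with center $(1-\varepsilon)x$ and radius $\varepsilon$ lies in $K$, and its points are within $(n+1)\varepsilon$ of $x$. Hence $|Q|\ge\frac12$ on that ball, and (iii) follows.
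\end{proof}

\begin{lemma}\label{lem:d}
The function $d$ is nondecreasing, and
\begin{equation}\label{eq:dbounds}
 \frac D2\sinh t\le d(t)\le\varrho\sinh t,\qquad\Lambda(m,m)=\Big(\frac\varrho2\Big)^m .
\end{equation}
Moreover, under \eqref{eq:normal},
\begin{equation}\label{eq:dlower}
 d(t)\ge\frac{e^t}{4N}\qquad\text{for }N\ge2\text{ and }t\ge\frac1N .
\end{equation}
\end{lemma}

\begin{proof}
Monotonicity follows from Lemma \ref{lem:sublevel}. For $(c,a,b)\in\mcE$ we have
\[
 c+a\cosh t+ib\sinh t=(c+e^{-t}a)+(a+ib)\sinh t,
\]
and $c+e^{-t}a\in K$. Therefore $\varrho\sinh t-D\le d(t)\le\varrho\sinh t$. In particular $\sup_td(t)e^{-t}=\varrho/2$.

The norm is invariant under conjugation, so $\dist(z,K)\ge\|\operatorname{Im}z\|$. A segment of length $D$ then gives $d(t)\ge\frac D2\sinh t$. Finally, \eqref{eq:dlower} follows from $D\ge1$ and $1-e^{-2/N}\ge1/N$.
\end{proof}

\section{Extension and the $\dbar$ Problem}\label{sec:extension}

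Throughout this section $f\in C^\infty(\R^n)$, $k\ge1$ and $M=\max_K\|\nabla^kf\|$. We first extend $f$ approximately to $\C^n$. At each point $z$ we use a Taylor polynomial based at a point of $K$ which is almost nearest to $z$ in the norm $\|\cdot\|$.

\begin{lemma}\label{lem:extension}
For every $\delta>0$ there is $F\in C^\infty(\C^n)$ with $F(z)=O(|z|^{k-1})$ at infinity such that
\begin{align}
 |F(x)-f(x)|&\le\frac{CM}{(k-1)!}(2\delta)^{k-1},&&x\in K,\label{eq:Fonk}\\
 |\dbar F(z)|&\le\frac{CM}{\delta\,(k-1)!}\big(\dist(z,K)+2\delta\big)^{k-1},&&z\in\C^n.\label{eq:dbarF}
\end{align}
\end{lemma}

\begin{proof}
For $x\in K$ let $T_x(z)=\sum_{j<k}\frac1{j!}\nabla^jf(x)[z-x]$. Given $x,y\in K$, put $x_s=x+s(y-x)$. The derivative in $s$ telescopes:
\[
 \frac d{ds}T_{x_s}(z)=\frac1{(k-1)!}\nabla^{k-1}\partial_{y-x}f(x_s)[z-x_s].
\]
For $0\le s\le1$ the point $x_s$ lies in $K$, and $\|z-x_s\|$ is convex in $s$. By \eqref{eq:normcomp} and \eqref{eq:polar},
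\begin{equation}\label{eq:taylor}
 |T_y(z)-T_x(z)|\le\frac{2eM}{(k-1)!}\max\big(\|z-x\|,\|z-y\|\big)^{k-1}.
\end{equation}

Take a locally finite smooth partition of unity $\{\chi_\nu\}$ on $\C^n$ such that $\chi_\nu\ge0$ is supported in a Euclidean ball $B(z_\nu,\delta)$ and $\sum_\nu|\nabla\chi_\nu|\le C/\delta$. Choose $x_\nu\in K$ with $\|z_\nu-x_\nu\|=\dist(z_\nu,K)$, and set
\[
 F=\sum_\nu\chi_\nu T_{x_\nu}.
\]
The growth condition is clear. By \eqref{eq:normcomp},
\[
 \|z-x_\nu\|\le\dist(z,K)+2\delta\qquad\text{for }z\in B(z_\nu,\delta).
\]
Since $T_x(x)=f(x)$, the estimate \eqref{eq:Fonk} follows from \eqref{eq:taylor}. On $B(z_{\nu'},\delta)$ we have $\dbar F=\sum_\nu(T_{x_\nu}-T_{x_{\nu'}})\dbar\chi_\nu$, so \eqref{eq:taylor} also gives \eqref{eq:dbarF}.
\end{proof}

We now correct $F$ to a polynomial.

\begin{proposition}\label{prop:approx}
Let $N\ge k+2$ and
\[
 S=\sup_{z\in\C^n}\big(\dist(z,K)+2\delta_N\big)^{k-1}e^{-(N-3)V(z)} .
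\]
There is $P\in\mcP_{N-1}$ such that
\[
 \max_K|f-P|\le CN^{3n+3}\frac{SM}{(k-1)!}.
\]
\end{proposition}

\begin{proof}
Note that $S<\infty$ by Lemmas \ref{lem:sublevel} and \ref{lem:d}. Write $\delta=\delta_N$ and $G=SM/(\delta\,(k-1)!)$, and let $F$ be given by Lemma \ref{lem:extension}. Then
\begin{equation}\label{eq:G}
 |\dbar F|\le CGe^{(N-3)V}\ \text{ on }\C^n,\qquad|F-f|\le CG\ \text{ on }K .
\end{equation}
The weight
\[
 \varphi=2(N-3)V+(n+1)\log(1+|z|^2)
\]
is plurisubharmonic, and $\int|\dbar F|^2e^{-\varphi}\le CG^2$. By \eqref{eq:hormander} there is a solution of $\dbar w=\dbar F$ with
\begin{equation}\label{eq:w}
 \int_{\C^n}|w|^2e^{-2(N-3)V}(1+|z|^2)^{-n-3}\le CG^2 .
\end{equation}

The function $P=F-w$ is entire; in particular $w$ is smooth. By \eqref{eq:w}, Lemma \ref{lem:V}(i) and the bound $F=O(|z|^{N-3})$,
\[
 \int_{\C^n}|P|^2(1+|z|^2)^{-N-n}<\infty .
\]
The homogeneous parts of $P$ are orthogonal on spheres about the origin. A nonzero part of degree at least $N$ would therefore make this integral diverge. Hence $P\in\mcP_{N-1}$.

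Let $x\in K$. On $B(x,\delta)$ we have $|z|\le n+1$, and $(N-3)V\le1$ by Lemma \ref{lem:V}(ii). So \eqref{eq:G} and \eqref{eq:w} bound both $\sup_{B(x,\delta)}|\dbar w|$ and $\|w\|_{L^2(B(x,\delta))}$ by $CG$. Then \eqref{eq:pointwise} gives $|w(x)|\le C\delta^{-n}G$. Since $f-P=(f-F)+w$, the proof is complete.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

\subsection*{Proof of Theorem \ref{thm:jackson}}

We assume \eqref{eq:normal}, so that $|\Omega|$ is comparable to $1$. Write $\Lambda=\Lambda(m,N)$. By H\"older's inequality, it suffices to bound $J^{1,\infty}_{m,N}$ from above and $J^{\infty,1}_{m,N}$ from below. Since $N\ge3$, constants depending on $n$ can be absorbed into powers of $N$.

\medskip\noindent\textbf{Upper bound.}
By density we may take $u\in C^\infty(\R^n)$. Choose $P_0\in\mcP_{m-1}$ so that $f=u-P_0$ satisfies $\int_\Omega\partial^\alpha f\,dx=0$ for all $|\alpha|\le m-1$. Put $k=m-n-1$, so that $1\le k\le N-2$.

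For $\|z\|\le1$ we apply \eqref{eq:sobolev} to $g=\nabla^kf[z]$. By \eqref{eq:normcomp} and \eqref{eq:polar}, we have $|\partial^\beta g|\le e^{n+1}\|\nabla^mu\|$ for $|\beta|=n+1$. Hence
\begin{equation}\label{eq:M}
 M=\max_K\|\nabla^kf\|\le C\int_\Omega\|\nabla^mu\|\,dx .
\end{equation}

Next we estimate the number $S$ of Proposition \ref{prop:approx}. Given $z\in\C^n$, let $t=\max(V(z),1/N)$. Then $\dist(z,K)\le d(t)$ by Lemma \ref{lem:sublevel}, and $2\delta_N\le d(t)/N$ by \eqref{eq:dlower}. Using \eqref{eq:dlower} once more, and $n+2\ge3$, we get
\begin{align*}
 \big(\dist(z,K)+2\delta_N\big)^{k-1}e^{-(N-3)V(z)}
 &\le e^2\,d(t)^{m-n-2}e^{-(N-3)t}\\
 &\le e^2\Lambda\,e^{3t}d(t)^{-n-2}\le e^2(4N)^{n+2}\Lambda .
\end{align*}
Also $1/(k-1)!\le N^{n+2}/m!$. Proposition \ref{prop:approx} and \eqref{eq:M} now provide $P\in\mcP_{N-1}$ with
\[
 \max_K|u-P_0-P|\le CN^{5n+7}\frac{\Lambda}{m!}\int_\Omega\|\nabla^mu\|\,dx .
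\]

\medskip\noindent\textbf{Lower bound.}
Fix $t\ge1/N$, and choose $z_0\in K_t$ with $\dist(z_0,K)=d(t)$. Separating $z_0$ from the convex set $K$, we find a complex linear functional $\lambda$ with $|\lambda(z)|\le\|z\|$ such that $\ell(x)=\lambda(z_0-x)$ satisfies
\[
 d(t)\le\operatorname{Re}\ell\le|\ell|\le d(t)+2\qquad\text{on }K .
\]
Let $u=1/\ell$. Then $\nabla^mu[z]=m!\,\lambda(z)^m\ell^{-m-1}$, so that $\|\nabla^mu\|\le m!\,d(t)^{-m-1}$ on $K$.

For $P\in\mcP_{N-1}$, the function $Q=\ell\,(u-P)=1-\ell P$ belongs to $\mcP_N$ and satisfies $Q(z_0)=1$. By \eqref{eq:BW} and Lemma \ref{lem:V}(iii),
\[
 e^{-Nt}\le\max_K|Q|\le CN^{3n}(d(t)+2)\int_\Omega|u-P|\,dx .
\]
By \eqref{eq:dlower} we have $d(t)/(d(t)+2)\ge1/(9N)$. Consequently
\[
 J^{\infty,1}_{m,N}\ge\frac{d(t)^me^{-Nt}}{CN^{3n+1}\,m!}.
\]
Because $d$ is nondecreasing, the supremum of $d(t)^me^{-Nt}$ over $t\ge1/N$ is at least $\Lambda/e$. This proves the lower bound. \qed

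\subsection*{Proof of Corollary \ref{cor:hp}}

The relations \eqref{eq:dbounds} are homogeneous in the norm, so they hold without the normalization. By calculus, with the convention $0^0=1$,
\[
 \sup_{t>0}\,(\sinh t)^me^{-Nt}=m^m(N-m)^{(N-m)/2}(N+m)^{-(N+m)/2}.
\]
By Stirling's formula, this equals $m!\sqrt{(N-m)!/(N+m)!}$ up to a factor between $N^{-C}$ and $N^C$. For $N=m$ the supremum is $2^{-m}$. Both claims now follow from Theorem \ref{thm:jackson} and \eqref{eq:dbounds}. \qed

\subsection*{Proof of Theorem \ref{thm:neumann}}

Take $\|\cdot\|$ to be the Hermitian norm in the original coordinates. By \eqref{eq:frob}, Theorem \ref{thm:jackson} and \eqref{eq:dbounds},
\[
 \mu_j^{(m)}\ge\mu_1^{(m)}\ge\big(J^{2,2}_{m,m}\big)^{-2}\ge m^{-C}\,4^m(m!)^2\varrho^{-2m}.
\]

For the upper bound, we find a space $W$ of dimension $j$ with $W\cap\mcP_{m-1}=\{0\}$ and
\begin{equation}\label{eq:testspace}
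 \max_K\|\nabla^mu\|\le m^{Cj}\,2^mm!\,\varrho^{-m}\inf_{P\in\mcP_{m-1}}\frac1{|\Omega|}\int_\Omega|u-P|\,dx,\qquad u\in W .
\end{equation}
The bound then follows from \eqref{eq:frob} and the min--max principle, applied to the projection of $W$ onto the orthogonal complement of $\mcP_{m-1}$. The estimate \eqref{eq:testspace} is invariant under the changes made in Section \ref{sec:prelim}, so in proving it we may assume \eqref{eq:normal}.

Choose $(c,a,b)\in\mcE$ with $\|a+ib\|=1$, and a complex linear functional $\lambda$ of norm one with $\lambda(a+ib)=1$. Put
\[
 \ell(x)=2\lambda(x-c),\qquad\beta=\lambda(a-ib).
\]
Then $|\beta|\le1$ and $|\ell|\le4$ on $K$. Along the curve \eqref{eq:gamma} we have $\ell(\gamma(\omega))=\omega^{-1}+\beta\omega$.

For $s\ge1$, let $F_s(w)$ be the sum of the $s$-th powers of the two roots of $\zeta^2-w\zeta+\beta$. It is a polynomial of degree $s$ in $w$, and
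\[
 F_s(\omega^{-1}+\beta\omega)=\omega^{-s}+\beta^s\omega^s,\qquad|F_s(w)|\le2(|w|+1)^s .
\]
Let $W$ consist of the functions
\[
 u=\sum_{i=0}^{j-1}u_iF_{m+i}(\ell),\qquad u_i\in\C .
\]
Cauchy's estimate on circles of radius $m$ gives $|F_{m+i}^{(m)}(w)|\le2e^5(m+5)^im!$ for $|w|\le4$. Therefore
\[
 \max_K\|\nabla^mu\|\le2e^5j(m+5)^{j-1}\,2^mm!\,\max_i|u_i| .
\]
On the other hand, for every $P\in\mcP_{m-1}$, the coefficient of $\omega^{-m-i}$ in $(u-P)(\gamma(\omega))$ is $u_i$. By Lemma \ref{lem:V}(iii),
\[
 \max_i|u_i|\le\max_K|u-P|\le C(m+j)^{3n}\int_\Omega|u-P|\,dx .
\]
Thus $W$ has dimension $j$, meets $\mcP_{m-1}$ only in $0$, and satisfies \eqref{eq:testspace}.

Finally, \eqref{eq:asymptotics} follows on taking $2m$-th roots, since $(m!)^{1/m}=m/e+O(\log m)$. \qed

\subsection*{Proof of Proposition \ref{prop:examples}}

The lower bound is \eqref{eq:rhoD}, and the upper bound follows from $|a|,|b|\le\frac12\diam\Omega$.

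If $K=-K$ and $(c,a,b)\in\mcE$, then $(-c,a,b)\in\mcE$, and hence $(0,a,b)\in\mcE$. So for symmetric bodies it suffices to consider ellipses centered at the origin. In the box $\prod_i[-h_i,h_i]$, such an ellipse has $a_i^2+b_i^2\le h_i^2$ for every $i$. This gives $\varrho\le\frac12\diam\Omega$. In the ellipsoid, the $n\times2$ matrix $(a,b)$ is the product of $\operatorname{diag}(h_1,\dots,h_n)$ with a contraction. Its singular values are therefore at most $h_1$ and $h_2$, with equality for a principal section. This includes the case of the ball.

Now let $K$ be the simplex with vertices $p_0,\dots,p_n$. Given $(c,a,b)\in\mcE$, write
\[
 v=\tfrac12(a+ib)=\sum_iv_ip_i,\qquad v_i\in\C,\quad\sum_iv_i=0 .
\]
Along the ellipse, the $i$-th barycentric coordinate oscillates with amplitude $2|v_i|$ and remains nonnegative. Hence $\sum_i|v_i|\le\frac12$. We claim that these two constraints on the $v_i$ imply $|v|\le\frac14\diam\Omega$. By homogeneity we may assume that $\sum_i|v_i|=\frac12$.

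Fix the arguments of the $v_i$. The moduli $t_i=|v_i|\ge0$ are then subject to three real linear equations, and $|v|$ is convex in $(t_i)$. So the maximum is attained when at most three of them are nonzero, say those with indices $0,1,2$. For three complex numbers with sum zero,
\[
 |v|^2=-\sum_{i<j}\operatorname{Re}(v_i\bar v_j)|p_i-p_j|^2=\sum_{i=0}^2t_i^2\,(p_j-p_i)\cdot(p_k-p_i)=:q(t),
\]
where $\{i,j,k\}=\{0,1,2\}$ in the last sum. The same identity for real $v_i$ shows that $q\ge0$ on the plane $\sum_it_i=0$. Thus $q$ is convex on the plane $\sum_it_i=\frac12$. By the triangle inequality, $(t_i)$ lies in the triangle whose vertices are the permutations of $(\frac14,\frac14,0)$. At these vertices $q=\frac1{16}|p_i-p_j|^2$. This proves the claim, and so $\varrho=\frac12\diam\Omega$. \qed

\subsection*{Proof of Theorem \ref{thm:PW}}

Multiply \eqref{eq:asymptotics} by $\diam\Omega/\varrho(\Omega)$. By Proposition \ref{prop:examples}, this ratio lies in $[\sqrt2,2]$ and equals $\sqrt2$ for balls. \qed

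\subsection*{Proof of Theorem \ref{thm:SW}}

Let $B$ be the unit ball, and let $K'$ be the convex hull of $\overline B$ and the two points $\pm(\sqrt2,0,\dots,0)$. An ellipse in $K'$ centered at the origin lies in a two-dimensional subspace. It is therefore contained in the orthogonal projection of $K'$ to that subspace. This projection is the convex hull of the unit disc and two points $\pm p$ with $|p|\le\sqrt2$, so it lies in a square of side $2$.

By Proposition \ref{prop:examples} it follows that $\varrho(K')=\sqrt2=\varrho(B)$, although $|K'|>|B|$. Let $\Omega$ be the interior of $sK'$, where $s<1$ is chosen so that $|\Omega|=|B|$. Theorem \ref{thm:neumann} gives
\[
 \mu_1^{(m)}(\Omega)\ge m^{-C}s^{-2m}\mu_1^{(m)}(B),
\]
which proves the first assertion with $\vartheta=1/s$.

Now let $\Omega$ be planar and centrally symmetric, and let $h_1,h_2$ be the semiaxes of the ellipse of largest area in $\overline\Omega$. By Ball's theorem \cite{Ba}, the ratio of the area of a symmetric convex body to the area of that ellipse is largest for the square. Hence
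\[
 |\Omega|\le4h_1h_2\le2(h_1^2+h_2^2)\le2\varrho(\Omega)^2 .
\]
Squares have $|\Omega|=2\varrho^2$, and discs have $|\Omega|=\frac\pi2\varrho^2$. The remaining assertions follow from \eqref{eq:asymptotics}. \qed

\section{On the Convexity Assumption}\label{sec:convexity}

The definition \eqref{eq:rho} makes sense for any bounded domain, and it always gives $\varrho\le\diam\Omega/\sqrt2$. The following example therefore shows that \eqref{eq:asymptotics} can fail without convexity, even if $\varrho$ is computed from the convex hull.

\begin{proposition}
For every $A>\sqrt2$ there is a bounded, simply connected Lipschitz domain $\Omega\subset\R^2$ such that
\[
 \limsup_{m\to\infty}\frac em\,(\diam\Omega)\,\mu_1^{(m)}(\Omega)^{1/2m}\le A .
\]
\end{proposition}

\begin{proof}
Identify $\R^2$ with $\C$. For $0<\eta<1$, let
\[
 R=\{w:|\operatorname{Re}w|<1,\ \eta^2<\operatorname{Im}w<\eta\},\qquad\Omega=\{w^2:w\in R\}.
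\]
Squaring is a diffeomorphism near $\overline R$, so $\Omega$ is a simply connected Lipschitz domain. It lies within distance $3\eta$ of $[0,1]$, and hence $\diam\Omega\le1+6\eta$.

Define a holomorphic function $u$ on $\Omega$ by $u(w^2)=w^{2m-1}$. Then
\[
 |\nabla^mu|=2^{m/2}|u^{(m)}|\le2^{m/2}m!\,\eta^{-2}.
\]
For $P\in\mcP_{m-1}$, the function $Q(w)=w^{2m-1}-P(w^2)$ is a polynomial of degree less than $2m$ in $\operatorname{Re}w$ and $\operatorname{Im}w$. It satisfies $Q(1)-Q(-1)=2$.

Define $t>0$ by $\cosh t=(1+\eta)/(1-\eta)$. Regarding the vertical sides of $R$ as degenerate ellipses, we see that the points $\pm1$ belong to the set \eqref{eq:Kt} associated with $\overline R$. By Lemma \ref{lem:sublevel}, $\max_{\overline R}|Q|\ge e^{-2mt}$. Lemma \ref{lem:V}(iii), after an affine change of variables, then gives
\[
 \int_\Omega|u-P|^2\ge4\eta^4\int_R|Q|^2\ge c_\eta\,m^{-12}e^{-4mt}
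\]
with $c_\eta>0$. So the upper limit in the statement is at most $\sqrt2\,(1+6\eta)e^{2t}$. This tends to $\sqrt2$ as $\eta\to0$.
\end{proof}

\end{document}
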